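\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{F^2_\phi}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\tr}{\operatorname{tr}}

\title{Eigenvalues of Toeplitz Operators on Doubling Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of every eigenvalue of a Toeplitz operator on a doubling Fock space whose symbol is an arbitrary positive measure. Up to a constant factor in the value and a factor $1+\e$ in the index, the $n$th eigenvalue is the least Carleson constant that can be reached by multiplying the symbol by the square of a Blaschke-type function with $n$ zeros. The factor $1+\e$ cannot be dropped. We deduce a Weyl law valid at all rates of decay, a criterion for membership in any operator ideal, and a description of exactly those ideals to which the Schatten class theorem of Oliver and Pascuas extends.
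\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of positive Toeplitz operators on Fock spaces consists in reading the size of the operator from the masses that its symbol gives to small disks (see \cite{Zhu}). This paper is about the individual eigenvalues, for which that information is not enough. Let $\phi$ be a subharmonic function on $\C$ such that $\Delta\phi$ is a doubling measure, and let $dA$ be the area measure. The doubling Fock space $\F$ consists of the entire functions $f$ with
$$
\|f\|^2:=\int_\C|f|^2e^{-2\phi}\,dA<\infty .
$$
For a locally finite positive Borel measure $\mu$, the Toeplitz operator $T_\mu$ is given by the form $\langle T_\mu f,f\rangle=\int|f|^2e^{-2\phi}\,d\mu$. It is bounded exactly when $\|\mu\|_*$, the supremum of the local averages of $\mu$, is finite. When it is compact we denote its eigenvalues by $\lambda_0\ge\lambda_1\ge\cdots$.

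The function theory of $\F$ was developed by M.~Christ \cite{Christ}, by N.~Marco, X.~Massaneda and J.~Ortega-Cerd\`a \cite{MMO}, and by J.~Marzo and J.~Ortega-Cerd\`a \cite{MO}. On that basis R.~Oliver and D.~Pascuas \cite[Theorem 6.1]{OP} proved that $T_\mu$ is in the Schatten class $\mathcal S_p$, $0<p<\infty$, if and only if the averages of $\mu$ on a lattice are in $\ell^p$, and if and only if the Berezin transform of $\mu$ is in the corresponding $L^p$ space. The case $\Delta\phi\simeq1$ is in \cite{IVW}. The closest later work that we know is due to O.~El-Fallah and M.~El~Ibbaoui \cite{EE}. For a class of weighted Bergman and Fock spaces they showed that $\lambda_n\simeq1/\eta(n)$ if and only if the rearranged averages satisfy the same estimate, provided that $\eta$ increases and $\eta(x)/x^A$ decreases for some $A$. They also showed that a growth restriction is needed, and that in general the averages do not determine the order of $\lambda_n$. For faster decay, asymptotic formulas are known in the classical Fock space for special classes of symbols \cite{RW,FP}. In the semiclassical limit on projective manifolds, S.~Finski \cite{Finski} has described exponentially small eigenvalues by means of plurisubharmonic envelopes.

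Our purpose is to find the order of $\lambda_n$ with no assumption on the rate of decay or on the regularity of $\mu$. Given a finite set $Z$ of points, with multiplicities, let $p_Z$ be the monic polynomial with those zeros, and let $v_Z$ be the largest subharmonic function such that
$$
B_Z:=|p_Z|\,e^{v_Z-\phi}\le1 .
$$
On the unit disk with $\phi=0$ this definition would give the modulus of a Blaschke product. Put $\beta_n:=\inf_{|Z|\le n}\|B_Z^2\mu\|_*$. The main result, Theorem~\ref{thm:main}, says that for every $\e>0$
\begin{equation}\label{eq:main}
\lambda_{\lfloor(1+\e)n\rfloor}\le C\beta_n
\quad\text{and}\quad
\beta_{\lfloor(1+\e)n\rfloor}\le C\lambda_n
\qquad(n\ge0),
\end{equation}
where $C$ depends only on $\phi$ and $\e$. This fails for $\e=0$, already in the classical Fock space.

The estimates \eqref{eq:main} decide whether $T_\mu$ belongs to any given operator ideal, and they yield the optimal bounds for the eigenvalues in terms of the averages (Theorem~\ref{thm:averages}). Each of the two criteria of Oliver and Pascuas turns out to be valid for an ideal if and only if the ideal is stable under tensoring with $\operatorname{diag}(2^{-k})$ (Theorem~\ref{thm:ideals}). All quasi-Banach ideals have this property. For function symbols with a mild regularity, \eqref{eq:main} becomes a Weyl law in which the superlevel set of the symbol is replaced by the noncoincidence set of an obstacle problem (Theorem~\ref{thm:weyl}). Because of the constant $C$, our results do not give the leading coefficient when the decay is polynomial, nor second order terms as in \cite{FP}.

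Several ideas come from elsewhere. The model for \eqref{eq:main} is the formula of S.~Fisher and C.~Micchelli \cite{FM} for the widths of Hardy classes, and Blaschke products are a standard tool for upper bounds of singular numbers \cite{Parfenov,LLQR}. The function $\log B_Z$ is a potential of partial balayage \cite{GS}. The use of spread-out point masses in the weight follows B.~Berndtsson and J.~Ortega-Cerd\`a \cite{BO}. In place of the topological argument of \cite{FM} we choose the zeros at random, by a form of volume sampling (compare \cite{BBC}).

Section~\ref{sec:basic} collects the known facts that we use, and Section~\ref{sec:blaschke} studies the functions $B_Z$. The main theorem is proved in Section~\ref{sec:main} and the Weyl law in Section~\ref{sec:weyl}. Operator ideals are treated in Section~\ref{sec:ideals}.

The symbols $\lesssim$, $\gtrsim$ and $\simeq$ stand for inequalities up to positive constants. These constants, like $C$ and $c$, may depend on $\phi$, on the lattice fixed below and on the parameters of each statement, but never on $\mu$, $Z$, $n$ or $t$. We identify a density with the measure that it defines, and we set $0^0=1$.

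\section{Basic Properties}\label{sec:basic}

Define $\rho(z)$ by $\Delta\phi(D(z,\rho(z)))=1$, and let $D^S(z):=D(z,S\rho(z))$ and $D(z):=D^1(z)$. By \cite[Theorem 14]{MMO}, after a bounded perturbation $\phi$ is smooth and
$$
\omega:=L\phi\simeq\rho^{-2},\qquad\text{where }L:=\tfrac1{2\pi}\Delta .
$$
As in \cite{OP}, we assume this throughout. Such a perturbation changes $\lambda_n$ and $\beta_n$ only by bounded factors.

The function $\rho$ is $1$-Lipschitz. By \cite[Lemmas 2.1 and 3.3]{Christ} (see \cite[Section 2]{OP}) there is $\kappa\in(0,1)$ such that, for $S\ge1$ and $\zeta\in D^S(z)$,
\begin{equation}\label{eq:doubling}
S^\kappa\lesssim\omega(D^S(z))\lesssim S^{1/\kappa},
\qquad
S^{-1/\kappa}\rho(z)\lesssim\rho(\zeta)\lesssim S^{1-\kappa}\rho(z).
\end{equation}
Hence $S(k):=Ck^{1/(2\kappa)}$, with $C$ large, satisfies
\begin{equation}\label{eq:spread}
\frac{k}{\pi S(k)^2\rho(y)^2}\le\omega\quad\text{on }D^{S(k)}(y)\qquad(y\in\C,\ k\ge1).
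\end{equation}
Let $K_z$ be the reproducing kernel of $\F$. After decreasing $\kappa$, we have by \cite[Theorem 1.1, Propositions 2.10 and 2.11]{MO} that, for some $r_0\in(0,1)$,
\begin{align}
|K_z(\zeta)|e^{-\phi(z)-\phi(\zeta)}&\lesssim\frac{\exp(-(|z-\zeta|/\rho(z))^\kappa)}{\rho(z)\rho(\zeta)}&&(z,\zeta\in\C),\label{eq:far}\\
|K_z(\zeta)|e^{-\phi(z)-\phi(\zeta)}&\simeq\rho(z)^{-2}&&(\zeta\in D^{r_0}(z)).\label{eq:near}
\end{align}

Fix $r>0$ and an $(r,\phi)$-lattice $\{z_j\}$, that is, a sequence such that the disks $D_j:=D^r(z_j)$ cover $\C$ with bounded overlap. The disks $D^S(z_j)$ then have bounded overlap for each fixed $S$ \cite[Lemma 6.6]{OP}. Let
$$
a_j(\mu):=\frac{\mu(D_j)}{A(D_j)},\qquad
\|\mu\|_*:=\sup_{z\in\C}\frac{\mu(D(z))}{A(D(z))}\simeq\sup_ja_j(\mu).
$$
Then $\|T_\mu\|\simeq\|\mu\|_*$ \cite[Theorems 4.1 and 5.1]{OP}. From now on all symbols satisfy $\|\mu\|_*<\infty$.

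\begin{lemma}\label{lem:submean}
If $U+\phi$ is subharmonic, then $\int e^{2U}d\mu\lesssim\|\mu\|_*\int e^{2U}dA$.
\end{lemma}

\begin{proof}
The function $U+C|\cdot-z|^2/\rho(z)^2$ is subharmonic on $D^{1/2}(z)$, so $e^{2U(z)}\lesssim\int_{D^{1/2}(z)}e^{2U}\rho^{-2}dA$. Integrate against $\mu$, and note that $\zeta\in D^{1/2}(z)$ implies $z\in D(\zeta)$.
\end{proof}

Let $g(z):=\log(1/|z|)-(1-|z|^2)/2$ for $|z|<1$, let $g(z):=0$ otherwise, and put $g_{y,R}(z):=g((z-y)/R)$. This function increases with $R$, and
$$
0\le g_{y,R}(z)\le\log^+\frac R{|z-y|},\qquad Lg_{y,R}=\frac{\chi_{D(y,R)}}{\pi R^2}-\delta_y .
$$
Jensen's formula for a difference $u$ of subharmonic functions, finite at $z$, reads
\begin{equation}\label{eq:jensen}
\frac1{\pi R^2}\int_{D(z,R)}u\,dA=u(z)+\int g_{z,R}\,Lu .
\end{equation}
We will often combine it with the following consequence of \eqref{eq:doubling}:
\begin{equation}\label{eq:gomega}
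\int g_{z,S\rho(z)}\,\omega\le\int_0^{S}\omega(D^s(z))\,\frac{ds}s\lesssim\max(1,S^{1/\kappa}).
\end{equation}

\section{Blaschke Functions}\label{sec:blaschke}

A \emph{divisor} $Z$ is a finite set of points with multiplicities. We write $|Z|$ for its degree and $\delta_Z$ for its counting measure. A function $u$ \emph{has poles} $Z$ if $u$ has compact support and $u+\log|p_Z|$ is continuous with locally bounded Laplacian. Sums in which logarithmic poles cancel are always extended by continuity.

For $0<\theta\le1$ let $v_{Z,\theta}$ be the largest subharmonic minorant of $\theta\phi-\log|p_Z|$, and set
$$
u_{Z,\theta}:=\theta\phi-\log|p_Z|-v_{Z,\theta},\qquad u_Z:=u_{Z,1},\qquad B_Z:=e^{-u_Z}.
$$
For example, if $\phi=|z|^2/2$ and $Z$ is the origin taken $n$ times, then $B_Z^2=(e|z|^2/n)^ne^{-|z|^2}$ for $|z|^2<n$, and $B_Z=1$ elsewhere.

\subsection{First properties}

\begin{lemma}\label{lem:B}
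Let $Z$ and $Y$ be divisors.
\begin{enumerate}[(a)]
\item The function $u=u_{Z,\theta}$ has poles $Z$, and $u+\log|p_Z|$ is locally $C^{1,1}$. The open set $\Omega=\{u>0\}$ satisfies
$$
Lu=\theta\omega\chi_\Omega-\delta_Z,\qquad\theta\,\omega(\Omega)=|Z| .
$$
Moreover, $u_Z\le u\le\sum_{y\in Z}g_{y,S\rho(y)}$, where $S=S(|Z|/\theta)$.
\item $B_{Z+Y}\le B_ZB_Y$.
\item If $Y$ contains $z_j$ at least $k$ times, then $B_Y^2\lesssim k^{-\kappa k}\lesssim e^{-k}$ on $D_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u_0=\sum_{y\in Z}g_{y,S\rho(y)}$. By \eqref{eq:spread}, $\theta\phi-\log|p_Z|-u_0$ is subharmonic. So $u\le u_0$, and $u$ has compact support. The subharmonic minorants have a common upper bound near $Z$, by the maximum principle, so the obstacle can be replaced there by a smooth one without changing them. Thus $v_{Z,\theta}$ solves an obstacle problem with smooth data in a large disk. Such a solution is locally $C^{1,1}$, it is harmonic off the coincidence set, and its Laplacian equals that of the obstacle almost everywhere on that set \cite[Chapter 1]{Friedman}. This gives the formula for $Lu$, and $\int Lu=0$ gives the mass of $\Omega$. Finally, $v_{Z,\theta}+(1-\theta)\phi$ competes in the definition of $v_{Z,1}$, so $u_Z\le u$.

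(b) By (a), the continuous function $u_Z+u_Y-u_{Z+Y}$ is subharmonic on the bounded open set $\{u_Z>0\}\cup\{u_Y>0\}$. It is nonpositive outside that set, and hence everywhere.

(c) Let $k\ge1$ and $z\in D_j$. Since $u_Y\ge0$ and $Lu_Y\le\omega-k\delta_{z_j}$, \eqref{eq:jensen} and \eqref{eq:gomega} with $R=k^\kappa\rho(z)$ give $u_Y(z)\ge kg_{z,R}(z_j)-Ck\ge\kappa k\log k-Ck$.
\end{proof}

\subsection{Division and peak functions}

The next proposition links $B_Z$ with the functions in $\F$ that have prescribed zeros. Let
$$
\K_Z(z):=\sup\{|f(z)|^2e^{-2\phi(z)}:\ \|f\|\le1,\ f\text{ vanishes on }Z\}.
$$

\begin{proposition}\label{prop:key}
Let $\e>0$. For every divisor $Z$ there is a divisor $X$ with $|X|\le(1+\e)|Z|$ such that:
\begin{enumerate}[(a)]
\item $\int|f|^2e^{-2\phi}d\mu\lesssim\|B_Z^2\mu\|_*\|f\|^2$, for every $\mu$ and every $f\in\F$ vanishing on $X$.
\item $B_X^2\lesssim\rho^2\K_Z$ on $\C$.
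\end{enumerate}
\end{proposition}

The proof rests on two lemmas. The first one replaces a density by a divisor of almost the same mass.

Let $R\colon\C\to(0,\infty)$ be $\frac1{10}$-Lipschitz and let $0<s\le1/2$. Choose a maximal family of points $y_k$ such that the disks $D(y_k,sR_k/3)$ are disjoint, where $R_k:=R(y_k)$. On $D(y_k,2R_k)$ we have $\frac45R_k\le R\le\frac65R_k$, so these larger disks overlap at most $Cs^{-2}$ times, with $C$ absolute. By maximality there is a Borel partition of $\C$ into sets $Q_k\subset D(y_k,sR_k)$. Given a bounded density $\nu\ge0$ with compact support, put $m_k:=(1+s)^2\nu(Q_k)$, $n_k:=\lfloor m_k\rfloor$ and
$$
h^+:=\sum_kn_k\,g_{y_k,(1+s)R_k},\qquad h^-:=\sum_k\int_{Q_k}g_{x,R_k}\,d\nu(x),\qquad h:=h^+-h^- .
$$
Let $Y$ be the divisor with multiplicity $n_k$ at $y_k$. Then $h$ has poles $Y$.

\begin{lemma}\label{lem:round}
There is a density $\nu'$ with compact support such that
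$$
Lh\ge\nu-\nu'-\delta_Y,\qquad |Y|+\nu'(\C)=(1+s)^2\nu(\C),\qquad0\le\nu'\le Cs^{-2}R^{-2},
$$
with $C$ absolute. Moreover, $0\le h^-(z)\le\int g_{z,2R(z)}\,d\nu$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the uniform probability density on $D(y_k,(1+s)R_k)$. This disk contains $D(x,R_k)$ for all $x\in Q_k$. Hence $Lh^-\le\sum m_k\pi_k-\nu$, while $Lh^+=\sum n_k\pi_k-\delta_Y$. Take $\nu'=\sum(m_k-n_k)\pi_k$. For the last assertion, note that $R_k\le2R(z)$ whenever $x\in Q_k$ and $g_{x,R_k}(z)>0$.
\end{proof}

\begin{lemma}\label{lem:division}
Let $\Lambda\ge1$ and $0<\tau\le1/2$. Let $\Omega$ be a bounded open set and let $0\le\nu\le\Lambda\omega$ have compact support. Suppose that $u$ has poles $Z$, that $u\le0$ outside $\Omega$, and that
$$
Lu\ge\omega\chi_\Omega-\nu-\delta_Z .
$$
Then there is a divisor $X$ containing $Z$, with $|X|\le(1+\tau)^2\big(|Z|+\nu(\C)+2\tau\omega(\Omega)\big)$, such that $B_X\le Ce^{-u}$ and
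\begin{equation}\label{eq:division}
\int|f|^2e^{2u-2\phi}dA\le C\|f\|^2\qquad(f\in\F\text{ vanishing on }X).
\end{equation}
Here $C$ depends only on $\phi$, $\Lambda$ and $\tau$.
\end{lemma}

\begin{proof}
For $M\ge1$ define $R(z)$ by $\Delta\phi(D(z,10R(z)))=M$. Then $R$ is $\frac1{10}$-Lipschitz, and $M^\kappa\rho\lesssim R\lesssim M^{1/\kappa}\rho$ by \eqref{eq:doubling}. A partition of unity at scale $R$ provides a smooth function $\ell$ with $|\ell-\log R|\le C$ and $|L\ell|\le CR^{-2}$, where $C$ is absolute. Apply Lemma~\ref{lem:round} to $\nu+2\tau\omega\chi_\Omega$ with $s=\tau$, and fix $M=M(\phi,\tau)$ so large that $\nu'+|L\ell|\le\tau\omega$. Now
$$
R\simeq\rho,\qquad e^{2\ell}\omega\simeq1,\qquad n_k\lesssim1,\qquad h^-\lesssim1 .
$$
The divisor $X=Z+Y$ has the required degree. Let $V$ be either $\log B_X$ or $\log|f|-\phi$, with $f\ne0$ as in \eqref{eq:division}. In both cases $LV\ge\delta_X-\omega$.

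We claim that
\begin{equation}\label{eq:hplus}
\sup(V+h^+)\le\sup V+C,\qquad\int e^{2(V+h^+)}dA\lesssim\int e^{2V}dA .
\end{equation}
Indeed, $h^+\lesssim1$ outside the disks $U_k:=D(y_k,\tau R_k/9)$, whose triples $3U_k$ are disjoint. The function $V+h^++C|\cdot-y_k|^2/R_k^2$ is subharmonic on $3U_k$. By the Poisson inequality, the supremum of $e^{2(V+h^+)}$ on $U_k$ is therefore at most a constant times the mean of $e^{2V}$ on $3U_k\setminus2U_k$. This proves \eqref{eq:hplus}.

Let $W:=V+u+h$. Then $W\ge V+u-C$ on $\C$, $W\le V+h^+$ outside $\Omega$, and
\begin{equation}\label{eq:LW}
LW-|L\ell|\ge\tau\omega\chi_\Omega-2\omega\chi_{\C\setminus\Omega}.
\end{equation}
If $V=\log B_X$, then $W$ is continuous, subharmonic in $\Omega$, and at most $C$ outside $\Omega$ by \eqref{eq:hplus}. So $W\le C$, and $B_X\lesssim e^{-u}$.

If $V=\log|f|-\phi$, let $F:=e^{2(W+\ell)}$. This is $|f/p_X|^2$ times the exponential of a function with locally bounded Laplacian. So $F$ is locally in the Sobolev space $W^{2,q}$ for all $q<\infty$, and $LF\ge2F\,L(W+\ell)$ almost everywhere. Integrate against $\eta(z/n)$, where $\eta\ge0$ is a test function equal to $1$ near the origin. For large $|z|$ we have $F\simeq\rho^2|f|^2e^{-2\phi}$ and $\rho(z)\lesssim|z|$, so $\int F\,L[\eta(\cdot/n)]\,dA\to0$. In the limit \eqref{eq:LW} gives
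$$
\tau\int_\Omega F\omega\le2\int_{\C\setminus\Omega}F\omega .
$$
Since $F\omega\simeq e^{2W}$, we conclude from \eqref{eq:hplus} that
$$
\int e^{2(V+u)}dA\lesssim\int e^{2W}dA\lesssim\int_{\C\setminus\Omega}e^{2(V+h^+)}dA\lesssim\|f\|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose $\tau\le1/2$ with $(1+\tau)^2(1+6\tau)\le1+\e$. Let $u=u_{Z,1-\tau}$ and $\Omega=\{u>0\}$, so that $\omega(\Omega)\le2|Z|$. Lemma~\ref{lem:division}, with $\nu=\tau\omega\chi_\Omega$, provides $X$ with $|X|\le(1+\e)|Z|$.

(a) Put $U=\log|f|-\phi+u$. Then $U+\phi$ is subharmonic, and $|f|^2e^{-2\phi}\le e^{2U}B_Z^2$ because $u\ge u_Z$. Apply Lemma~\ref{lem:submean} and \eqref{eq:division}.

(b) The function $\psi:=\phi-u-\log|p_Z|$ satisfies $\tau\omega\le L\psi\le\omega$. Fix $z\in\C$. Subtracting a Green potential, we find $H$ holomorphic on $D^{1/2}(z)$ with $|\psi-\operatorname{Re}H|\lesssim1$ there. Let $\eta$ be a cutoff function supported in $D^{1/2}(z)$, equal to $1$ on $D^{1/4}(z)$, with $|\nabla\eta|\lesssim1/\rho(z)$. By \eqref{eq:spread}, the weight $\psi_1:=\psi-g_{z,S(2/\tau)\rho(z)}$ satisfies $L\psi_1\ge\tau\omega/2$. H\"ormander's theorem \cite[Theorem $2.2.1'$]{Hormander} gives a solution of $\bar\partial v=e^H\bar\partial\eta$ with
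$$
\int|v|^2e^{-2\psi_1}dA\lesssim\int|e^H\bar\partial\eta|^2e^{-2\psi_1}\,\frac{dA}{\omega}\lesssim\rho(z)^2 .
$$
As $e^{-2\psi_1}$ is not integrable near $z$, we have $v(z)=0$. The entire function $f:=p_Z(\eta e^H-v)$ vanishes on $Z$, and $|f|e^{-\phi}=|\eta e^H-v|e^{-\psi}e^{-u}$. Since $\psi_1\le\psi$ and $u\ge0$, it follows that $\|f\|\lesssim\rho(z)$ and $|f(z)|e^{-\phi(z)}\simeq e^{-u(z)}$. Therefore $\rho(z)^2\K_Z(z)\gtrsim e^{-2u(z)}\gtrsim B_X(z)^2$.
\end{proof}

\section{Eigenvalue Estimates}\label{sec:main}

For $n\ge0$ let $\lambda_n(\mu)$ be the infimum, over the closed subspaces of codimension at most $n$, of the norm of the restricted form of $T_\mu$. These are the eigenvalues when $T_\mu$ is compact. Let $\beta_n(\mu):=\inf_{|Z|\le n}\|B_Z^2\mu\|_*$ and, for $t>0$,
$$
N_\mu(t):=\#\{n:\lambda_n(\mu)>t\},\qquad b_\mu(t):=\inf\{|Z|:\|B_Z^2\mu\|_*\le t\},
$$
with $\inf\emptyset=\infty$.

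\begin{theorem}\label{thm:main}
For every $\e>0$ there is $C=C(\phi,\e)$ such that, for every $\mu$ and every $t>0$,
\begin{equation}\label{eq:count}
N_\mu(Ct)\le(1+\e)\,b_\mu(t)\qquad\text{and}\qquad b_\mu(Ct)\le(1+\e)\,N_\mu(t).
\end{equation}
Consequently \eqref{eq:main} holds. There is a compactly supported measure on the classical Fock space for which $\beta_n/\lambda_n\to\infty$, so one cannot take $\e=0$.
\end{theorem}

The first inequality in \eqref{eq:count} is immediate from Proposition~\ref{prop:key}(a), since the functions vanishing on $X$ form a subspace of codimension at most $|X|$. The second one needs two lemmas.

\subsection{Some technical lemmas}

Each $D_j$ is covered by boundedly many disks $D^{r_0/4}(x)$ with $x\in D_j$. Given $\mu$, choose one of them, $E_j$, such that
\begin{equation}\label{eq:Ej}
\mu(E_j)\gtrsim a_j(\mu)\rho(z_j)^2 .
\end{equation}
The disks $E_j$ have bounded overlap, and \eqref{eq:near} holds for all $z,\zeta\in E_j$.

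\begin{lemma}\label{lem:lower}
$\#\{j:a_j(\mu)>Ct\}\le CN_\mu(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $J$ be a set of $m<\infty$ indices with $a_j(\mu)>1$, and let
$$
\nu:=\sum_{j\in J}\frac{\rho(z_j)^2}{\mu(E_j)}\,\chi_{E_j}\mu .
$$
Then $\nu\lesssim\mu$ and $\|T_\nu\|\lesssim1$. By \eqref{eq:near}, $\tr T_\nu=\int K_z(z)e^{-2\phi(z)}d\nu(z)\lesssim m$ and
$$
\tr T_\nu^2=\iint|K_z(\zeta)|^2e^{-2\phi(z)-2\phi(\zeta)}d\nu(z)\,d\nu(\zeta)\gtrsim m .
$$
Since $\tr T_\nu^2\le c\tr T_\nu+\|T_\nu\|^2N_\nu(c)$, a small $c$ gives $N_\nu(c)\gtrsim m$. Hence $N_\mu(c')\gtrsim m$ for some $c'>0$, and the lemma follows by homogeneity.
\end{proof}

\begin{lemma}\label{lem:random}
For every $\e>0$ there is $C_\e\ge1$ such that every $\nu$ with compact support satisfies
$$
b_\nu(C_\e t)\le(1+2\e)\sum_{n\ge0}\frac{\lambda_n(\nu)}{t+\lambda_n(\nu)}\qquad(t>0).
$$
\end{lemma}

\begin{proof}
We may assume that $t=1$. Call the sum $d$. Let $e_z:=e^{-\phi(z)}K_z$, so that $T_\nu=\int\langle\cdot,e_z\rangle e_z\,d\nu(z)$ is of trace class. For $Z=(x_1,\dots,x_m)$ let $G(Z)$ be the Gram determinant of $e_{x_1},\dots,e_{x_m}$, with $G(\emptyset)=1$. It vanishes if two points coincide. For distinct points, $\K_Z(z)$ is the squared distance from $e_z$ to the span of those vectors, so
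$$
G(Z,z)=G(Z)\,\K_Z(z).
$$
Let $\sigma_m:=\frac1{m!}\int G\,d\nu^{\otimes m}$. Fredholm's expansion reads $\sum_m\sigma_mx^m=\prod_n(1+x\lambda_n(\nu))$. Choose $Z$ at random in the disjoint union of the spaces $\C^m$, $m\ge0$, with law proportional to $G\,d\nu^{\otimes m}/m!$. Taking the logarithmic derivative of the expansion at $x=1$, we get
$$
\mathbb E|Z|=\frac{\sum m\sigma_m}{\sum\sigma_m}=d,\qquad
\mathbb E\int\K_Z\,d\nu=\frac{\sum(m+1)\sigma_{m+1}}{\sum\sigma_m}=d .
$$
So there is a set $Z$ with $(1+\e)|Z|+\e\int\K_Z\,d\nu\le(1+2\e)d$.

Let $X$ be given by Proposition~\ref{prop:key}, and let $\alpha_j:=a_j(B_X^2\nu)$. By part (b) of that proposition, $\sum_j\alpha_j\le C_1\int\K_Z\,d\nu$ with $C_1=C_1(\e)$. Let $Y$ have multiplicity $k_j:=\lfloor\e\alpha_j/C_1\rfloor$ at $z_j$. Then $|X+Y|\le(1+2\e)d$, and Lemma~\ref{lem:B}(b),(c) gives
$$
a_j(B_{X+Y}^2\nu)\lesssim e^{-k_j}\alpha_j\le e^{-k_j}(k_j+1)\,C_1/\e\le C_1/\e\qquad\text{for all }j.\qedhere
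$$
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:random} involves all the eigenvalues. We remove the contribution of the small ones by using the inequality that is already proved.

By homogeneity it is enough to show that $b_\mu(C)\le(1+3\e)n$ when $n:=N_\mu(1)$ is finite. By Lemma~\ref{lem:lower} there is $C_0$ such that $J:=\{j:a_j(\mu)>C_0\}$ has at most $C_0n$ elements. Let $\nu$ be the restriction of $\mu$ to $\bigcup_{j\in J}D_j$. Then $\|\mu-\nu\|_*\lesssim1$ and $N_\nu(1)\le n$. If each $z_j$, $j\in J$, is added $k$ times to a divisor $Z$, then $\|B_Z^2\nu\|_*$ is multiplied by at most $Ce^{-k}$, by Lemma~\ref{lem:B}. Hence $b_\nu$ is finite and
$$
b_\nu(s')\le b_\nu(s)+Cn\big(1+\log(s/s')\big)\qquad(0<s'\le s).
$$
Let $t\ge1$ and $x:=b_\nu(C_\e t)$. The first inequality in \eqref{eq:count}, with $\e=1$, shows that
$$
N_\nu(s)\le2b_\nu(s/C)\le2x+Cn\big(1+\log(C_\e t/s)\big)\qquad(0<s\le1).
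$$
At most $n$ eigenvalues of $T_\nu$ exceed $1$, and the sum of the others is at most $\int_0^1N_\nu(s)\,ds$. So Lemma~\ref{lem:random} gives
$$
x\le(1+2\e)\Big(n+\frac{2x+Cn(1+\log(C_\e t))}{t}\Big).
$$
For $t$ large, depending only on $\phi$ and $\e$, this implies $x\le(1+3\e)n$. Since $B_Z\le1$, we conclude that $b_\mu(C_\e t+\|\mu-\nu\|_*)\le x$. This proves \eqref{eq:count}. To get \eqref{eq:main}, apply \eqref{eq:count} with any $t>\beta_n$ and with any $t>\lambda_n$, respectively.

Finally, let $\phi=|z|^2/2$ and let $\mu$ be the normalized arc length on the unit circle. The monomials are eigenfunctions, and $\lambda_n=1/(e\pi\,n!)$. Given $|Z|\le n$, let $p$ be a multiple of $p_Z$ with $\int|p|^2d\mu=1$. By the Cauchy--Schwarz inequality,
$$
M:=\sup_z|p(z)|^2e^{-|z|^2}\le\sum_{k=0}^n(k/e)^k\lesssim(n/e)^n .
$$
A constant competes in the definition of $v_Z$, so $B_Z^2\ge|p|^2e^{-|z|^2}/M$. Hence $\|B_Z^2\mu\|_*\gtrsim\int B_Z^2d\mu\gtrsim(e/n)^n$, and $\beta_n\gtrsim\sqrt n\,\lambda_n$. \qed

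\section{A Weyl Law}\label{sec:weyl}

In this section $d\mu=w\,dA$, where $w\ge0$ is a bounded Borel function that tends to $0$ at infinity. We assume that there is $c_0\in(0,1)$ such that every $z\in\C$ belongs to a convex set $P_z\subset D(z)$ with
\begin{equation}\label{eq:cone}
A(P_z)\ge c_0\rho(z)^2\qquad\text{and}\qquad w\ge c_0w(z)\ \text{ on }P_z .
\end{equation}
This does not restrict the rate of decay. For instance, it holds for the characteristic function of any finite union of disks $D^{1/2}(y)$, with $c_0$ absolute. Define
$$
m_w(t):=\inf\omega(\{u>0\}),
$$
where $u$ runs over the compactly supported $C^{1,1}$ functions such that
\begin{equation}\label{eq:admissible}
u\ge\tfrac12\log^+(w/t)\qquad\text{and}\qquad\Delta u\le\Delta\phi .
\end{equation}

\begin{theorem}\label{thm:weyl}
For every $\e>0$ there is $C=C(\phi,c_0,\e)$ such that
$$
N_\mu(Ct)\le(1+\e)\,m_w(t)\qquad\text{and}\qquad m_w(Ct)\le(1+\e)\,N_\mu(t)\qquad(t>0).
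$$
\end{theorem}

The hypothesis \eqref{eq:cone} enters through a barrier estimate.

\begin{lemma}\label{lem:barrier}
Let $u\colon\C\to[0,\infty]$ be continuous, with $\phi-u$ subharmonic and $u\ge l\ge0$ on $P_z$. If $x\in\overline{P_z}$ and $0<s\le1$, then $u\ge(1-C\sqrt s)\,l-C$ on $D(x,s\rho(z))$.
\end{lemma}

\begin{proof}
The set $\overline{P_z}$ contains a radius of the disk $D(x,c\rho(z))$, where $c=c(c_0)<1$. On that disk $u+C(1-|\cdot-x|^2/\rho(z)^2)$ is nonnegative and superharmonic. In the disk slit along the radius, the harmonic measure of the slit at $\zeta$ is at least $1-C(|\zeta-x|/\rho(z))^{1/2}$. The minimum principle gives the estimate for $s\le c$, and for $s>c$ it is trivial if $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
\emph{First inequality.} Let $u$ satisfy \eqref{eq:admissible}, and put $\Omega=\{u>0\}$ and $V=\frac12\log^+(w/t)$. Since $Lu=0$ almost everywhere outside $\Omega$, we have $Lu=\omega\chi_\Omega-\nu$, where $\nu\ge0$ is bounded and $\nu(\C)=\omega(\Omega)$. Let $s>0$ be small. By \eqref{eq:cone} and Lemma~\ref{lem:barrier} there is $q=1+O(\sqrt s)$, $1\le q\le2$, such that $qu\ge V(z)-C$ on $D^{2s}(z)$ for all $z$.

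Apply Lemma~\ref{lem:round} to $q\nu$ with $R=s\rho$, and let $u_1:=qu+h$. Then $u_1$ has poles $Y$ and
$$
Lu_1\ge\omega\chi_\Omega-\nu'-\delta_Y,\qquad\nu'\lesssim s^{-4}\omega,\qquad|Y|+\nu'(\C)=q(1+s)^2\omega(\Omega).
$$
By \eqref{eq:jensen} and \eqref{eq:gomega},
$$
u_1(z)\ge qu(z)-q\int g_{z,2s\rho(z)}\,d\nu\ge\frac{q}{A(D^{2s}(z))}\int_{D^{2s}(z)}u\,dA-C\ge V(z)-C .
$$
If $z\notin\Omega$, the same two formulas give $\int g_{z,\rho(z)}\,d\nu\le C$, so $\nu(D^{4s}(z))\le C/\log(1/s)$. When $z\in D(y_k,(1+s)R_k)$ we have $Q_k\subset D^{4s}(z)$, and therefore $n_k=0$ if $s$ is small. Thus $h^+=0$ and $u_1\le0$ outside $\Omega$.

Now Lemma~\ref{lem:division}, with $\tau=s$, provides a divisor $X$ of degree at most $(1+O(\sqrt s))\,\omega(\Omega)$ such that, for $f$ vanishing on $X$,
$$
\int|f|^2e^{-2\phi}w\,dA\lesssim t\int|f|^2e^{2u_1-2\phi}dA\lesssim t\|f\|^2 .
$$
Choosing $s$ small in terms of $\e$, we obtain $N_\mu(Ct)\le(1+\e)\omega(\Omega)$.

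\emph{Second inequality.} By Theorem~\ref{thm:main} it is enough to prove that $\|B_Z^2\mu\|_*\le t$ implies $m_w(Ct)\le(1+\e)|Z|$. Fix $z$, let $l=u_Z(x)$ be the minimum of $u_Z$ on $\overline{P_z}$, and let $D'=D(x,(1+l)^{-2}\rho(z))$. By Lemma~\ref{lem:barrier}, $u_Z\ge l-C$ on $D'$. By \eqref{eq:jensen}, the mean of $u_Z$ on $D'$ is at most $l+C$. Convexity gives $A(D'\cap P_z)\gtrsim A(D')$, so the mean of $u_Z$ on $D'\cap P_z$ is also at most $l+C$. By \eqref{eq:cone} and Jensen's inequality,
$$
t\gtrsim\frac{w(z)}{\rho(z)^2}\int_{D'\cap P_z}e^{-2u_Z}dA\gtrsim w(z)(1+l)^{-4}e^{-2l}\gtrsim w(z)e^{-2(1+\e)u_Z(z)} .
$$
Let $\theta=1/(1+\e)$ and $u=u_{Z,\theta}/\theta$. By Lemma~\ref{lem:B}(a), $u\ge(1+\e)u_Z\ge\frac12\log^+(w/Ct)$, $Lu\le\omega$ and $\omega(\{u>0\})=(1+\e)|Z|$. It remains to remove the poles. The function $u-\theta^{-1}\sum_{y\in Z}g_{y,\eta}$ is $C^{1,1}$, and on the disks $D(y,\eta)$ it tends uniformly to infinity as $\eta\to0$. Since $w$ is bounded, for small $\eta$ it has the same three properties, apart from the comparison with $u_Z$. So it competes in the definition of $m_w(Ct)$.
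\end{proof}

\begin{corollary}
Let $\phi=|z|^2/2$ and $w=e^{-2Q}$, where $Q$ is positive and $C^2$ away from the origin and $Q(sz)=s^2Q(z)$ for $s>0$. Then
$$
\lim_{t\to0}\frac{N_\mu(t)}{\log(1/t)}=m_w(1/e)\in(0,\infty).
$$
\end{corollary}

\begin{proof}
The gradient of $Q$ is Lipschitz, so \eqref{eq:cone} holds with $P_z$ a half of $D(z)$ on which $\nabla Q(z)\cdot(\zeta-z)\le0$. The scaling $u\mapsto s^2u(\cdot/s)$ shows that $m_w(t)=m_w(1/e)\log(1/t)$ for $t<1$. This number is positive, and it is finite because $T_\mu$ is compact. Apply Theorem~\ref{thm:weyl} and let $\e\to0$.
\end{proof}

For radial $Q$ this is the Gaussian regime of \cite{RW}.

\section{Membership in Operator Ideals}\label{sec:ideals}

For a countable family $x$ of nonnegative numbers, let $n_x(t)$ be the number of its terms that exceed $t$. We write $x\preceq y$ if there is $C$ with $n_x(Ct)\le Cn_y(t)$ for all $t>0$, and $x\asymp y$ if $x\preceq y\preceq x$. Let $x\otimes y:=\{x_jy_k\}_{j,k}$. The relation $\preceq$ is preserved by tensoring both sides with a fixed family. We use the sequences
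$$
\bff:=\{1/k!\}_{k\ge0},\qquad\be_\alpha:=\{e^{-k^\alpha}\}_{k\ge0}\quad(\alpha>0).
$$
Note that $\{k^{-\alpha k}\}_{k\ge0}\asymp\bff$ for every $\alpha>0$.

An \emph{ideal} $\I$ is any nonzero two-sided ideal of the algebra of bounded operators on a separable Hilbert space that consists of compact operators. We write $x\in\I$ if the diagonal operator with entries $x$ is in $\I$. By Calkin's theorem \cite{Calkin}, an operator is in $\I$ exactly when its sequence of singular numbers is, and $x\preceq y\in\I$ implies $x\in\I$.

Let $a(\mu)$, $\lambda(\mu)$ and $\beta(\mu)$ be the sequences defined above. Let $\widetilde\mu(z):=\langle T_\mu K_z,K_z\rangle/\|K_z\|^2$ be the Berezin transform. We denote by $\widetilde\mu^*$ the sequence of values at $0,1,2,\dots$ of its decreasing rearrangement with respect to $\omega$, so that $n_{\widetilde\mu^*}(t)=\lceil\omega(\{\widetilde\mu>t\})\rceil$.

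\begin{theorem}\label{thm:averages}\hspace*{\fill}
\begin{enumerate}[(a)]
\item For every ideal $\I$ and every $\mu$, $T_\mu\in\I$ if and only if $\beta(\mu)\in\I$.
\item $a(\mu)\preceq\lambda(\mu)\preceq a(\mu)\otimes\bff$, with constants independent of $\mu$.
\item For every $\phi$ and every positive sequence $x$ decreasing to $0$ there are measures $\mu_1,\mu_2$ such that $a(\mu_1)\asymp a(\mu_2)\asymp x$, $\lambda(\mu_1)\asymp x$ and $\lambda(\mu_2)\asymp x\otimes\bff$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ideals}
For an ideal $\I$ the following assertions are equivalent:
\begin{enumerate}
\item For every $\mu$, $T_\mu\in\I$ if and only if $a(\mu)\in\I$.
\item For every $\mu$, $T_\mu\in\I$ if and only if $\widetilde\mu^*\in\I$.
\item If $x\in\I$, then $\{2^{-k}x_j\}_{j,\,k\ge0}\in\I$.
\end{enumerate}
\end{theorem}

Condition (3) holds whenever $\I$ is complete for a symmetric quasi-norm. Indeed, by the Aoki--Rolewicz theorem some power of an equivalent quasi-norm is subadditive, so the series of disjoint copies of $2^{-k}x$ converges in $\I$. This covers all the Schatten--Lorentz classes, and $\I=\mathcal S_p$ gives the lattice and Berezin criteria of \cite[Theorem 6.1]{OP}. On the other hand, for fixed $\alpha>0$, (3) fails for the ideal of operators whose singular numbers are $O(e^{-cn^\alpha})$ for some $c>0$. For such ideals one has to use Theorem~\ref{thm:averages}(a).

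\subsection{Some technical lemmas}

\begin{lemma}\label{lem:truncate}
Let $x_1\ge x_2\ge\dots>0$, and let $\gamma$ be $\be_\alpha$ or $\{k^{-\alpha k}\}_{k\ge0}$. There are integers $M_j\ge0$ such that $x\otimes\gamma\preceq\{x_j\gamma_k\}_{k\le M_j}$.
\end{lemma}

\begin{proof}
Since $\gamma_k/\gamma_{\lfloor k/2\rfloor}\to0$, we can choose $M_1<M_2<\cdots$ so that $x_1\gamma_k\le x_{2j}\gamma_{\lfloor k/2\rfloor}$ for $k>M_j$. Let $J(k):=\#\{j:M_j<k\}$. The omitted pairs $(j,k)$ are those with $j\le J(k)$. Send such a pair to $(j+J(k),\lfloor k/2\rfloor)$. This map is at most two-to-one, its values are retained pairs, and it does not decrease $x_j\gamma_k$.
\end{proof}

\begin{lemma}\label{lem:local}
There are $c,\alpha>0$ such that, for all $y\in\C$ and $k\ge0$:
\begin{enumerate}[(a)]
\item $\lambda_k(\chi_{D(y)}\,dA)\ge c\,k^{-\alpha k}$.
\item The Berezin transform of $\rho(y)^2\delta_y$ is at least $c\,e^{-k^\alpha}$ on a subset of $D^{S(2k+2)}(y)$ whose $\omega$-measure is at least $k+1$.
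\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $1\le|Z|\le n$ and $S=S(|Z|)$. If $\zeta\in Z$ and $D^S(\zeta)$ meets $D(y)$, then $\rho(\zeta)\lesssim S^{1/\kappa}\rho(y)$ by \eqref{eq:doubling}, so the mean of $g_{\zeta,S\rho(\zeta)}$ on $D(y)$ is $O(\log2S)$. By Lemma~\ref{lem:B}(a), the mean of $u_Z$ on $D(y)$ is at most $Cn\log(n+1)$. Jensen's inequality gives $\beta_n\ge e^{-Cn\log(n+1)}$, and $\lambda_k\gtrsim\beta_{2k}$ by Theorem~\ref{thm:main}.

(b) Let $S=S(2k+2)$ and $U:=\log|K_y|-\phi-\phi(y)+2\log\rho(y)$. Then $U(y)=O(1)$ and $LU\ge-\omega$, so the mean of $U$ on $D^S(y)$ is at least $-CS^{1/\kappa}$, by \eqref{eq:jensen} and \eqref{eq:gomega}. On the same disk $U\le C\log2S$, by \eqref{eq:far} and \eqref{eq:doubling}. Hence $U\ge-CS^{1/\kappa}$ on at least half of its area, and that part has $\omega$-measure at least $k+1$ by \eqref{eq:spread}. The Berezin transform is comparable to $e^{2U}\rho^2/\rho(y)^2\gtrsim S^{-2/\kappa}e^{2U}$. So any $\alpha\ge\kappa^{-2}$ will do.
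\end{proof}

\begin{lemma}\label{lem:berezin}
$a(\mu)\preceq\widetilde\mu^*\preceq a(\mu)\otimes\be_{\kappa^2}$.
\end{lemma}

\begin{proof}
Write $a_j=a_j(\mu)$. By \eqref{eq:Ej} and \eqref{eq:near}, $\widetilde\mu\gtrsim a_j$ on $E_j$. These disks have bounded overlap and $\omega(E_j)\simeq1$, which proves the first relation.

For the second one, fix $t>0$. Let $G$ be the union of the disks $D^{S_j}(z_j)$ with $a_j>t$, where $S_j=C_1(1+\log(a_j/t))^{1/\kappa}$. By \eqref{eq:doubling},
$$
\omega(G)\lesssim\sum_{a_j>t}\big(1+\log(a_j/t)\big)^{1/\kappa^2}\lesssim n_{a(\mu)\otimes\be_{\kappa^2}}(t).
$$
So it suffices to show that $\widetilde\mu(z)\lesssim t$ for $z\notin G$. If $C_1$ is large, the measure $d\nu(\zeta)=\exp(-(|z-\zeta|/\rho(\zeta))^\kappa)\,d\mu(\zeta)$ has $a_j(\nu)\le t$ for all $j$. By Fubini's theorem, $\int_{D^l(z)}\rho^{-2}d\nu\lesssim\|\nu\|_*\,\omega(D^{2l+1}(z))\lesssim t\,l^{1/\kappa}$ for $l\ge1$. Using \eqref{eq:far} once as it stands and once with $z$ and $\zeta$ interchanged, we get
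$$
\widetilde\mu(z)\lesssim\int\exp\big(-(|z-\zeta|/\rho(z))^\kappa\big)\frac{d\nu(\zeta)}{\rho(\zeta)^2}\lesssim t\sum_{l\ge1}l^{1/\kappa}e^{-(l-1)^\kappa}\lesssim t.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:averages}}

(a) Theorem~\ref{thm:main} shows that $\lambda(\mu)\asymp\beta(\mu)$.

(b) The first relation is Lemma~\ref{lem:lower}. For the second one let $k_j:=\#\{k\ge0:a_j(\mu)k^{-\kappa k}>t\}$, and assume that $\sum k_j<\infty$. If $Y$ has multiplicity $k_j$ at $z_j$, then $\|B_Y^2\mu\|_*\lesssim t$ by Lemma~\ref{lem:B}(c). So $N_\mu(Ct)\le2\sum k_j$ by Theorem~\ref{thm:main}.

(c) Let the points $y_j$ tend to infinity so fast that no $D_i$ meets two of the disks $D(y_j)$, and put
$$
\mu_1:=\sum_jx_j\,\rho(y_j)^2\delta_{y_j},\qquad\mu_2:=\sum_jx_j\,\chi_{D(y_j)}\,dA .
$$
Both measures have averages $\asymp x$. Removing from $\mu_1$ the atoms with $x_j>t$ is a perturbation of rank $n_x(t)$, and it leaves an operator of norm $O(t)$. Together with (b), this gives $\lambda(\mu_1)\asymp x$.

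For $\mu_2$ we choose the points more carefully. Let $\gamma_k=k^{-\alpha k}$, with $\alpha$ as in Lemma~\ref{lem:local}, and take $M_j$ from Lemma~\ref{lem:truncate}. Let $f_{y,k}$, $k\ge0$, be orthonormal eigenfunctions for the symbol $\chi_{D(y)}dA$, in the order of decreasing eigenvalues. For fixed $f\in\F$ and $k$,
$$
c\gamma_k|\langle f,f_{y,k}\rangle|^2\le\int_{D(y)}|f|^2e^{-2\phi}dA\longrightarrow0\qquad(y\to\infty).
$$
So the points $y_j$ can be chosen one after another in such a way that the Gram matrix of $\{f_{y_j,k}\}_{k\le M_j}$ is at least $\frac12$ times the identity. Now
$$
\langle T_{\mu_2}f,f\rangle\ge c\sum_j\sum_{k\le M_j}x_j\gamma_k|\langle f,f_{y_j,k}\rangle|^2 .
$$
The right side exceeds $ct\|f\|^2/2$ for every $f\ne0$ in the span of those $f_{y_j,k}$, $k\le M_j$, with $x_j\gamma_k>t$. Hence $x\otimes\bff\asymp x\otimes\gamma\preceq\lambda(\mu_2)$, and (b) gives the opposite relation. \qed

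\subsection{Proof of Theorem~\ref{thm:ideals}}

Call $\I$ \emph{$\gamma$-stable} if $x\in\I$ implies $x\otimes\gamma\in\I$. The $m$th tensor power of $\be_\alpha$ has at least $(s/m)^{m/\alpha}$ terms above $e^{-s}$, so it dominates any given $\be_{\alpha'}$ when $m$ is large. Moreover, $\be_2\preceq\bff\preceq\be_1\asymp\{2^{-k}\}$. Therefore (3) is equivalent to $\bff$-stability, and to $\be_\alpha$-stability for any $\alpha>0$.

\medskip\noindent
(3) $\Rightarrow$ (1) and (2): This follows from Theorem~\ref{thm:averages}(b) and Lemma~\ref{lem:berezin}.

\medskip
If $\I$ is the ideal of finite rank operators, then (3) fails. So do (1) and (2), by Lemma~\ref{lem:local}. Any other ideal contains a positive decreasing sequence, and so each of its elements is dominated by such a sequence in the ideal. In the remaining implications we may thus take $x\in\I$ positive and decreasing.

\medskip\noindent
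(1) $\Rightarrow$ (3): The measure $\mu_2$ of Theorem~\ref{thm:averages}(c) has $a(\mu_2)\in\I$. Hence $T_{\mu_2}\in\I$, that is, $x\otimes\bff\in\I$.

\medskip\noindent
(2) $\Rightarrow$ (3): Let $\alpha$ be as in Lemma~\ref{lem:local}, and take $M_j$ from Lemma~\ref{lem:truncate} with $\gamma=\be_\alpha$. Form $\mu_1$ as above, with the disks $D^{S(2M_j+2)}(y_j)$ pairwise disjoint. Then $T_{\mu_1}\in\I$, so $\widetilde{\mu_1}^*\in\I$. By Lemma~\ref{lem:local}(b),
$$
\omega(\{\widetilde{\mu_1}>ct\})\ge\#\{(j,k):k\le M_j,\ x_je^{-k^\alpha}>t\}\qquad(t>0).
$$
Therefore $x\otimes\be_\alpha\preceq\widetilde{\mu_1}^*$, and $\I$ is $\be_\alpha$-stable. \qed

\end{document}
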